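\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\def\GL{{\rm GL}}
\def\sW{\mathscr{W}}
\def\sS{\mathscr{S}}
\def\sV{\mathscr{V}}
\def\sH{\mathscr{H}}
\def\sI{\mathscr{I}}
\def\sB{\mathscr{B}}
\def\sX{\mathscr{X}}
\def\cW{\mathcal{W}}
\def\cP{\mathcal{P}}
\def\cA{\mathcal{A}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}

\title[Propagation of Whittaker functions]{A short proof of the propagation formula for Whittaker functions on $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Cheng proved that theta lifting from $\GL_n$ to $\GL_{n+1}$ carries the Whittaker model of $\pi$ onto that of $\pi\times1$ when the latter is irreducible. They also proved that, over an Archimedean field, a joint harmonic propagates the minimal $K$-type Whittaker function. We give a short proof of both theorems. The main step is a dimension count, made after twisting $\pi$ by a large power of the determinant. It requires neither Howe duality nor the meromorphic continuation of any integral.
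\end{abstract}

\maketitle

\section{Introduction}

A propagation formula writes a Whittaker function on $\GL_{n+1}$ as an integral of one on $\GL_n$. Such formulas allow local zeta integrals to be computed by induction on the rank. Chen and Cheng \cite{CC} obtained a general one from an integral that Watanabe \cite{Wat} had found in studying the dual pair $(\GL_n,\GL_{n+1})$. They used it to recover classical explicit formulas, to derive new ones on $\GL_n(\C)$, and to compute Asai zeta integrals.

The difficulty is to identify the representation spanned by Watanabe's integrals. The argument of \cite{CC} goes through the big theta lift. It uses Howe's finiteness and duality theorems \cite{Howe} and the explicit correspondence of M\oe glin, Adams--Barbasch and M\'inguez \cite{Moe,AB,Min}. It also needs a type II version of the theorem of Gomez--Zhu \cite{GZ} on Whittaker models of theta lifts.

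A second circle of ideas rests on Godement sections. Jacquet \cite[\S\,7]{Jac} used their analytic continuation to obtain a recursion for the Whittaker functions of Archimedean principal series. Ishii--Miyazaki \cite{IM} and Humphries \cite{Hum} made such recursions explicit on minimal $K$-types and on newforms. Following Fang--Sun--Xue \cite{FSX}, Chen--Li--Long--Tang--Zou \cite{CLLTZ} and Geng--Wu \cite{GW} determined the big theta lift itself when a standard $L$-factor is holomorphic at a critical point. Their proofs combine Godement--Jacquet theory with homological methods or with Howe duality.

In this paper we study only the image of Watanabe's integral, for which much less is needed. Functions supported on matrices of full rank give a copy of $\pi\times1$ in the image. To see that there is nothing else, we bound the multiplicity of each $K$-type. After a large twist of $\pi$, the bound follows from Fubini's theorem. It says that certain determinants vanish, and these are entire functions of the twist. So it holds for $\pi$ as well.

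\subsection{Main results}

Let $F$ be a local field of characteristic zero, and put $G_n=\GL_n(F)$. Let $\omega$ be the Weil representation of $G_n\times G_{n+1}$ on $\sS=\sS(M_{n,n+1}(F))$, and put $\varepsilon_n=(I_n,0_{n,1})$. Throughout, $\pi$ is an irreducible generic representation of $G_n$ such that $\Pi=\pi\times1$ is irreducible. The first theorem contains \cite[Theorems 1.1 and 3.2]{CC}.

\begin{thm}[Theorem \ref{T:image}]\label{T:A}
For $\varphi\in\sS$ and $W\in\sW(\pi,\psi_n)$, the iterated integral
\[
\cW_{\varphi\otimes W}(g)=\int_{N_n\backslash G_n}\left(\int_{N_{n+1}}\omega(h,ug)\varphi(\varepsilon_n)\psi_{n+1}^{-1}(u)\,du\right)W(h)\,dh
\]
converges absolutely and defines an intertwining map
\[
\sS\otimes\sW(\pi,\psi_n)\longrightarrow\sW(\Pi,\psi_{n+1}).
\]
For each fixed $W\neq0$, the map $\varphi\mapsto\cW_{\varphi\otimes W}$ is already surjective.
\end{thm}

Now let $F$ be Archimedean. Write $\tau$ and $\Upsilon$ for the minimal $K$-types of $\pi$ and $\Pi$. Let $W_\pi$ span $(\sW(\pi,\psi_n)\otimes\tau^\vee)^{K_n}$, and let $\sH\subset\sS$ be the space of joint harmonics. The second theorem is \cite[Theorems 1.2 and 4.1]{CC}.

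\begin{thm}[Theorem \ref{T:main}]\label{T:B}
Let $0\neq\varphi_{\tau,\Upsilon}\in(\sH\otimes(\tau\boxtimes\Upsilon^\vee))^{K_n\times K_{n+1}}$. Then the function
\begin{equation}\label{E:prop}
\begin{split}
W_\Pi(g)=|\det g|_F^{n/2}\int_{T_n^+}\int_{N_{n+1}}&\langle\varphi_{\tau,\Upsilon}(t^{-1}\varepsilon_nug),W_\pi(t)\rangle_\tau\\
&\times\psi_{n+1}^{-1}(u)\,\delta_n^{-1}(t)\,|\det t|_F^{-(n+1)/2}\,du\,dt
\end{split}
\end{equation}
is non-zero and spans $(\sW(\Pi,\psi_{n+1})\otimes\Upsilon^\vee)^{K_{n+1}}$.
\end{thm}

\begin{rmk}
The order of integration matters. For $F=\R$, $n=1$, $\pi=1$ and Gaussian $\varphi$, the integrand in Theorem \ref{T:A} is not integrable on the product space. Absolute convergence means that of the inner integral, and then that of the outer one.
\end{rmk}

The step that we believe to be new here is Proposition \ref{P:bound}. The section used in its proof is Godement's, and the treatment of the full rank matrices in \S\,\ref{SS:open} is a standard open orbit argument (compare \cite{FSX,CLLTZ,GW}). The non-vanishing in Theorem \ref{T:B} is proved by an elementary form of Howe's argument with degrees \cite{Howe}, which we give in full.

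In \S\,\ref{S:notation} we fix notation and state the general facts that we use. We prove Theorem \ref{T:A} in \S\,\ref{S:theta} and Theorem \ref{T:B} in \S\,\ref{S:propagation}.

\section{Notation}\label{S:notation}

\subsection{}
Fix a non-trivial additive character $\psi$ of $F$, and let $|\cdot|_F$ be the normalized absolute value. Let $N_n\subset G_n$ be the group of upper triangular unipotent matrices, and put $\psi_n(u)=\psi(\sum_iu_{i,i+1})$. Let $K_n$ be ${\rm O}(n)$, ${\rm U}(n)$ or $\GL_n(\mathfrak o)$ according as $F$ is real, complex or non-Archimedean. Let $T_n^+$ consist of the diagonal matrices whose entries are positive reals, or powers of a fixed uniformizer. We give $K_n$ volume one. The invariant measure on $N_n\backslash G_n$ is $\delta_n^{-1}(t)\,dt\,dk$, where $t\in T_n^+$, $k\in K_n$, and $\delta_n$ is the modulus character of the upper triangular Borel subgroup. The Haar measure on $G_n$ is chosen compatibly.

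For $h\in G_n$, let $\|h\|$ be the larger of the operator norms of $h$ and $h^{-1}$, taken for the standard $K_n$-invariant norm on $F^n$. Then $\|hh'\|\le\|h\|\,\|h'\|$, and $\|k\|=1$ for $k\in K_n$.

\subsection{}
For Archimedean $F$, a \emph{smooth representation} means a smooth Fr\'echet representation of moderate growth. For non-Archimedean $F$ the term has its usual meaning, and assertions of continuity on such a representation may be ignored. Irreducible representations are understood to be admissible. The symbol $\times$ denotes normalized parabolic induction, and $\rho$ denotes right translation. If $\xi$ is an irreducible representation of a compact group acting on $V$, then $V[\xi]$ is the $\xi$-isotypic subspace.

Fix a non-zero continuous $\psi_n$-Whittaker functional $\lambda$ on $\pi$. We identify $\pi$ with its Whittaker model $\sW(\pi,\psi_n)$ by $v\mapsto W_v$, where $W_v(h)=\lambda(\pi(h)v)$.

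\subsection{}
We use three general facts.
\begin{itemize}
\item[(A)] Whittaker functions have moderate growth: for some $a\ge0$,
\[
p(v)=\sup_{h\in G_n}|W_v(h)|\,\|h\|^{-a}
\]
is a continuous norm on $\pi$. For Archimedean $F$ this follows from the definition of a smooth representation; otherwise see \cite[\S\,2]{JPSS}. Note that $|\lambda(v)|\le p(v)$ and $p(\pi(h)v)\le\|h\|^ap(v)$.
\item[(B)] The representations $1\times\pi$ and $\pi\times1$ have the same composition factors (\cite[Theorem 2.9]{BZ}, \cite[Chapter X]{Kna}). Hence $1\times\pi\cong\Pi$.
\item[(C)] Suppose that a continuous intertwining map of smooth representations is bijective on $K$-finite vectors, and that these form an admissible module of finite length. Then the map is an isomorphism. For Archimedean $F$ this is the Casselman--Wallach theorem \cite{Cas,BK}; otherwise it is trivial.
\end{itemize}

\section{Theta correspondence}\label{S:theta}

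\subsection{The lifting integral}
The Weil representation is given by
\[
\omega(h,g)\varphi(x)=|\det h|_F^{-(n+1)/2}|\det g|_F^{n/2}\varphi(h^{-1}xg).
\]
Let $\sS(\pi)\supset\sS\otimes\pi$ be the space of $\pi$-valued Bruhat--Schwartz functions on $M_{n,n+1}(F)$. It is a smooth representation of $G_n\times G_{n+1}$ under $\Omega(h,g)=\omega(h,g)\otimes\pi(h)$. For $\Phi\in\sS(\pi)$ and $s\in\C$, put
\begin{equation}\label{E:Ws}
\cW^s_\Phi(g)=\int_{N_n\backslash G_n}\left(\int_{N_{n+1}}\lambda\bigl(\Omega(h,ug)\Phi(\varepsilon_n)\bigr)\psi_{n+1}^{-1}(u)\,du\right)|\det h|_F^{-s}\,dh.
\end{equation}
The inner integral is left $N_n$-invariant in $h$, because $u_0\varepsilon_n=\varepsilon_n\,{\rm diag}(u_0,1)$ for $u_0\in N_n$. We write $\cW_\Phi=\cW_\Phi^0$. For $\Phi=\varphi\otimes v$ this is the function $\cW_{\varphi\otimes W_v}$ of Theorem \ref{T:A}.

\begin{lm}\label{L:conv}
The iterated integral \eqref{E:Ws} converges absolutely. For fixed $g$, it is entire in $s$ and continuous in $\Phi$. Moreover,
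\begin{equation}\label{E:unfold}
\cW^s_\Phi(I_{n+1})=\int_{F^n}\int_{G_n}\lambda\bigl(\Omega(h,1)\Phi(I_n,y)\bigr)|\det h|_F^{-s}\,\psi^{-1}(y_n)\,dh\,dy
\end{equation}
whenever the double integral on the right converges absolutely.
\end{lm}

\begin{proof}
We may take $g=I_{n+1}$. For $b,c\in F^n$, put
\[
\widehat\Phi(b;c)=\int\Phi(x)\,\psi^{-1}\Bigl(\sum_ic_ix_{i,i+1}\Bigr)\prod_{i<j}dx_{ij},
\]
where $x$ runs over the matrices with $x_{ii}=b_i$ and $x_{ij}=0$ for $j<i$. This is obtained from $\Phi$ by restriction and partial Fourier transform. So it is a Schwartz function on $F^{2n}$, depending continuously on $\Phi$.

Write $h=tk$ and $\Phi_k=\Omega(k,1)\Phi$. The substitution $x=t^{-1}\varepsilon_nu$ shows that the inner integral in \eqref{E:Ws} converges absolutely and equals
\[
\prod_{i=1}^n|t_i|_F^{(n+1)/2-i}\cdot\lambda\bigl(\pi(t)\widehat{\Phi_k}(t_1^{-1},\dots,t_n^{-1};t_1,\dots,t_n)\bigr).
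\]
Both $t_i$ and $t_i^{-1}$ appear among the arguments. By (A), this expression is therefore $O(\|t\|^{-r})$ for every $r$, uniformly in $k$, and the implied constant is a continuous seminorm of $\Phi$. The factor $\delta_n^{-1}(t)|\det t|_F^{-s}$ is bounded by a power of $\|t\|$, locally uniformly in $s$. This proves convergence, holomorphy and continuity.

Finally, write $u={\rm diag}(u_0,1)\left(\begin{smallmatrix}I_n&y\\0&1\end{smallmatrix}\right)$ with $u_0\in N_n$. The inner integrand becomes $\lambda(\Omega(u_0^{-1}h,1)\Phi(I_n,y))\psi^{-1}(y_n)$. Combining the integrals over $u_0$ and $h$ gives \eqref{E:unfold}.
\end{proof}

Changes of variables in \eqref{E:Ws} give
\begin{equation}\label{E:equiv}
\cW_{\Omega(h,g)\Phi}=\rho(g)\cW_\Phi,\qquad\cW_\Phi(ug)=\psi_{n+1}(u)\cW_\Phi(g).
\end{equation}
Put $\sV=\{\cW_\Phi\mid\Phi\in\sS(\pi)\}$. By Lemma \ref{L:conv}, this is the quotient of $\sS(\pi)$ by a closed invariant subspace. With the quotient topology it is a smooth representation of $G_{n+1}$.

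\subsection{Matrices of full rank}\label{SS:open}
Let $\sX=\varepsilon_nG_{n+1}=G_n\varepsilon_nK_{n+1}$ be the open set of matrices of rank $n$. The group $G_n$ acts properly on it. Let $\sI$ be the space of smooth functions $f:\sX\to\pi$ such that $\Omega(h,1)f=f$ for all $h\in G_n$. The group $G_{n+1}$ acts on $\sI$ through $\Omega(1,g)$.

Let $Q\subset G_{n+1}$ be the lower triangular parabolic subgroup of type $(n,1)$. Sending $f$ to the function $g\mapsto\Omega(1,g)f(\varepsilon_n)$ gives the first of the isomorphisms
\begin{equation}\label{E:I}
\sI\cong{\rm Ind}_Q^{G_{n+1}}(\pi\boxtimes1)\cong1\times\pi\cong\Pi.
\end{equation}
The second comes from a permutation matrix, and the third is (B). Whenever it converges, we put
\[
Z_s\Phi(x)=\int_{G_n}\Omega(h,1)\Phi(x)\,|\det h|_F^{-s}\,dh\qquad(x\in\sX).
\]
By properness, $Z_0$ is a well-defined $G_{n+1}$-map $C_c^\infty(\sX,\pi)\to\sI$.

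\begin{prop}\label{P:open}
There is a continuous injective intertwining map $j:\sI\to\sV$. For each $v\neq0$ in $\pi$, there is $\varphi\in\sS$ with $\cW_{\varphi\otimes v}\neq0$.
\end{prop}

\begin{proof}
Take a non-negative function in $C_c^\infty(\sX)$ that is positive on $\varepsilon_nK_{n+1}$, and divide it by its integral along the $G_n$-orbits. We obtain $\beta\in C_c^\infty(\sX)$ with $\int_{G_n}\beta(hx)\,dh=1$ for all $x\in\sX$. Then $Z_0(\beta f)=f$ for $f\in\sI$. Define $j(f)=\cW_{\beta f}$.

For $\Phi\in C_c^\infty(\sX,\pi)$ we have
\[
\Phi=\int_{G_n}\Omega(h^{-1},1)\bigl(\beta\cdot\Omega(h,1)\Phi\bigr)\,dh,\qquad
\beta\cdot Z_0\Phi=\int_{G_n}\beta\cdot\Omega(h,1)\Phi\,dh.
\]
Both integrands are continuous and compactly supported in $h$, and by \eqref{E:equiv} they have the same image in $\sV$. Hence
\begin{equation}\label{E:factor}
\cW_\Phi=j(Z_0\Phi).
\end{equation}
Taking $\Phi=\Omega(1,g)(\beta f)$ shows that $j$ is an intertwining map.

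The map $(h,y)\mapsto h^{-1}(I_n,y)$ identifies $G_n\times F^n$ with an open subset of $\sX$. Let $\varphi$ have compact support in this subset. By \eqref{E:unfold}, the value $\cW_{\varphi\otimes v}(I_{n+1})$ is the integral of $\varphi$ against the continuous function
\[
W_v(h)\,|\det h|_F^{-(n+1)/2}\,\psi^{-1}(y_n).
\]
If $v\neq0$, this is non-zero for some $\varphi$ (compare \cite[Lemma 3.1]{CC}). So $j\neq0$ by \eqref{E:factor}, and $j$ is injective because $\sI$ is irreducible.
\end{proof}

\subsection{A bound for the multiplicities}

\begin{prop}\label{P:bound}
For every irreducible representation $\xi$ of $K_{n+1}$, we have $\dim\sV[\xi]\le\dim\sI[\xi]$.
\end{prop}

\begin{proof}
Let $\sB$ be the completion of $\pi$ for the norm $p$. The functional $\lambda$ and the action of $G_n$ extend to $\sB$. For each irreducible representation $\sigma$ of $K_n$, the finite-dimensional space $\pi[\sigma]$ is dense in $\sB[\sigma]$, so the two are equal. By Frobenius reciprocity and \eqref{E:I}, the $\xi$-isotypic subspace of
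\[
{\rm Ind}_{Q\cap K_{n+1}}^{K_{n+1}}(\sB\boxtimes1)
\]
therefore has dimension $m:=\dim\sI[\xi]$.

First let $s$ be real with $s\ge a+n+1$. After replacing $h$ by $h^{-1}$, the integrand of $Z_s\Phi(x)$ has norm at most
\[
\|h\|^a\,|\det h|_F^{s+(n+1)/2}\,p(\Phi(hx)).
\]
By Cramer's rule, $\|h\|\,|\det h|_F$ has polynomial growth in the entries of $h$. Also, $dh$ is $|\det h|_F^{-n}$ times an additive Haar measure. Hence $Z_s\Phi(x)$ converges absolutely in $\sB$ for every $x\in\sX$. The double integral in \eqref{E:unfold} converges absolutely too, since $h(I_n,y)=(h,hy)$ and the substitution $y\mapsto h^{-1}y$ costs only one more factor $|\det h|_F^{-1}$. Applying \eqref{E:unfold} to $\Omega(1,g)\Phi$, we get
\begin{equation}\label{E:Godement}
\cW_\Phi^s(g)=|\det g|_F^{n/2}\int_{F^n}\lambda\bigl(Z_s\Phi((I_n,y)g)\bigr)\psi^{-1}(y_n)\,dy.
\end{equation}
Moreover,
\[
Z_s\Phi(hx)=|\det h|_F^{-s-(n+1)/2}\pi(h)Z_s\Phi(x)\qquad(h\in G_n).
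\]
Thus $Z_s\Phi$, and with it $\cW^s_\Phi$, is determined linearly by the function $k\mapsto Z_s\Phi(\varepsilon_nk)$ on $K_{n+1}$. This function lies in the induced representation above, and it is $\xi$-isotypic if $\Phi$ is. Consequently, for any $\Phi_0,\dots,\Phi_m\in\sS(\pi)[\xi]$, the functions $\cW^s_{\Phi_0},\dots,\cW^s_{\Phi_m}$ are linearly dependent.

Now fix $g_0,\dots,g_m\in G_{n+1}$. By Lemma \ref{L:conv}, the determinant
\[
\det\bigl(\cW^s_{\Phi_i}(g_l)\bigr)_{0\le i,l\le m}
\]
is an entire function of $s$. We have just shown that it vanishes on a half-line, so it vanishes at $s=0$. As the $g_l$ are arbitrary, $\cW_{\Phi_0},\dots,\cW_{\Phi_m}$ are linearly dependent. Since $\sV[\xi]$ is the image of $\sS(\pi)[\xi]$, the proposition follows.
\end{proof}

\subsection{Explicit theta lifts}

\begin{thm}\label{T:image}
For every non-zero $W\in\sW(\pi,\psi_n)$, we have
\[
\{\cW_{\varphi\otimes W}\mid\varphi\in\sS\}=\sV=\sW(\Pi,\psi_{n+1}).
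\]
\end{thm}

\begin{proof}
By Propositions \ref{P:open} and \ref{P:bound}, the map $j:\sI\to\sV$ is bijective on $K_{n+1}$-finite vectors. So $\sV\cong\sI\cong\Pi$ by (C). Evaluation at $I_{n+1}$ is a non-zero continuous Whittaker functional on $\sV$, by Lemma \ref{L:conv} and \eqref{E:equiv}. Hence $\sV$ is the Whittaker model of $\Pi$.

For fixed $W\neq0$, the map $\varphi\mapsto\cW_{\varphi\otimes W}$ injects a quotient of $\sS$ into $\sV$. This quotient is a smooth representation, and it is non-zero by Proposition \ref{P:open}. As $\sV$ is irreducible, the injection is bijective on $K_{n+1}$-finite vectors, and (C) applies again.
\end{proof}

Together with Lemma \ref{L:conv} and \eqref{E:equiv}, this proves Theorem \ref{T:A}.

\section{Propagation formula}\label{S:propagation}

From now on $F$ is $\R$ or $\C$, and $x^*={}^t\bar x$.

\subsection{Minimal $K$-types}
By \cite{Vog78} we can write $\pi=\pi_1\times\cdots\times\pi_r$, where each $\pi_i$ is a character of $F^\times$ or an essentially discrete series representation of $\GL_2(\R)$. Put $S_i=K_1$ in the first case and $S_i={\rm SO}(2)$ in the second. We view $S_i$ as a subgroup of the unit circle and write its characters as $z\mapsto z^m$, with $m\in\{0,1\}$ if $S_i=\{\pm1\}$. Among the exponents $m$ occurring in $\pi_i$, let $\kappa_i$ be one of least absolute value. Put
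\[
d=|\kappa_1|+\cdots+|\kappa_r|.
\]

The minimal $K$-types $\tau$ of $\pi$ and $\Upsilon$ of $\Pi$ occur with multiplicity one, and they are as follows (see \cite{Vog86} and \cite[Remark 6.8]{Hum}). If $F=\C$, they have extremal weights $(\kappa_1,\dots,\kappa_n)$ and $(\kappa_1,\dots,\kappa_n,0)$. If $F=\R$, both are attached in Weyl's parametrization to the partition with parts $|\kappa_i|$. We fix a generator $W_\pi$ of $(\sW(\pi,\psi_n)\otimes\tau^\vee)^{K_n}$ and write $\langle\cdot,\cdot\rangle_\tau$ for the pairing of $\tau$ with $\tau^\vee$.

\subsection{Joint harmonics}
Let $\cP=\bigoplus_l\cP_l$ be the graded algebra of complex-valued polynomials on the real vector space $M_{n,n+1}(F)$. The group $K_n\times K_{n+1}$ acts on it by $P(x)\mapsto P(k^{-1}xk')$. Let $\gamma(x)=e^{-c\,{\rm tr}(xx^*)}$ be the standard Gaussian, where $c>0$ depends on $F$ and $\psi$. The space $\cP\gamma$ is spanned by the Hermite functions, so it is dense in $\sS$.

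Consider the homogeneous second order differential operators with constant coefficients that commute with $K_n$, together with those that commute with $K_{n+1}$. The space $\sH$ of joint harmonics consists of the functions $P\gamma$ for which $P$ is killed by all of these operators. Howe states the condition in the Fock model. The two definitions agree because the Laplacian is one of the operators.

The decomposition of $\sH$ under $K_n\times K_{n+1}$ is classical (\cite{KV}, \cite[\S\,3]{Howe}, \cite[Proposition 1.4]{AB}, \cite[\S\,7]{Ada}). It is multiplicity free, and the two factors of a constituent determine each other. For $F=\C$, a weight is paired with the dual of the weight having the same non-zero entries. For $F=\R$, a partition is paired with itself. In both cases the degree is the sum of the absolute values of the entries. Hence
\begin{equation}\label{E:H}
\sH[\Upsilon]\cong\tau^\vee\boxtimes\Upsilon,\qquad\sH[\Upsilon]\subset\cP_d\,\gamma.
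\end{equation}
This statement about compact groups is what defines $\varphi_{\tau,\Upsilon}$ up to a scalar, and it is all that we use about $\sH$ beyond the definition.

\begin{lm}\label{L:degree}
Let $l<d$. No $K$-type of $\pi$ or of $\Pi$, and no dual of such a type, occurs in $\cP_l$.
\end{lm}

\begin{proof}
Embed $S=\prod_iS_i$ in $K_n$ along the diagonal blocks. By Frobenius reciprocity, every $K$-type of $\pi$ contains a character $\chi=\prod_iz_i^{m_i}$ of $S$ with $|m_i|\ge|\kappa_i|$. The linear forms on the $i$-th block of rows have a basis on which $S$ acts by the characters $z_i^{\pm1}$. A monomial in these forms on which $S$ acts by $\chi^{\pm1}$ has degree at least $\sum_i|m_i|\ge d$. For $\Pi=\pi_1\times\cdots\times\pi_r\times1$, use columns instead of rows.
\end{proof}

Let $\cA\subset\cP$ be the algebra generated by the entries of $xx^*$. The next lemma is a piece of classical invariant theory (compare \cite{KV,Howe}). We deduce it from Weyl's first fundamental theorem \cite[\S\,5.2]{GoW}: a polynomial in several row vectors that is invariant under $K_{n+1}$ is a polynomial in their inner products.

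\begin{lm}\label{L:generate}
We have $\cP[\Upsilon]=\cA\cdot\cP_d[\Upsilon]$.
\end{lm}

\begin{proof}
By \eqref{E:H} and complex conjugation, $\cP_d$ contains a copy of $\Upsilon^\vee$. Let $(R_i)$ be a basis of any copy of $\Upsilon$ in $\cP$, and let $(P_i)$ be the dual basis of that copy of $\Upsilon^\vee$. The polynomial $\sum_iR_i(x)P_i(y)$ is $K_{n+1}$-invariant. So it is a linear combination of monomials in the entries of $xx^*$, $xy^*$, $yx^*$ and $yy^*$, each of degree $d$ in $y$.

Fix an index $b$. Choose a linear form $\ell$ on $\cP_d$ that satisfies $\ell(P_i)=\delta_{ib}$ and vanishes on the isotypic subspaces other than $\cP_d[\Upsilon^\vee]$. Apply $\ell$ in the variable $y$. The sum becomes $R_b(x)$. A monomial involving $yy^*$ is, as a function of $y$, an invariant times an element of $\cP_{d-2}$. It is killed by $\ell$, since $\cP_{d-2}[\Upsilon^\vee]=0$ by Lemma \ref{L:degree}. Any other monomial is an element of $\cA$ times $d$ entries of $xy^*$ or $yx^*$, so $\ell$ sends it into $\cA\cdot\cP_d$.

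Thus $R_b\in\cA\cdot\cP_d$. It remains to project to $\cP[\Upsilon]$, and this projection commutes with multiplication by $\cA$.
\end{proof}

\subsection{The formula}
Let $\varphi_{\tau,\Upsilon}$ be as in Theorem \ref{T:B}. Contracting $\tau$ with $\tau^\vee$ gives a non-zero element
\[
\Phi_\Upsilon=\langle\varphi_{\tau,\Upsilon},W_\pi\rangle_\tau\in\bigl((\sH[\Upsilon]\otimes\pi)^{K_n}\otimes\Upsilon^\vee\bigr)^{K_{n+1}}.
\]
By \eqref{E:H} and the multiplicity one of $\tau$ in $\pi$, the space $(\sH[\Upsilon]\otimes\pi)^{K_n}$ is a single copy of $\Upsilon$. So it is spanned by the coefficients of $\Phi_\Upsilon$. Lifting each coefficient, we obtain an $\Upsilon^\vee$-valued function $W_\Pi=\cW_{\Phi_\Upsilon}$ on $G_{n+1}$.

\begin{thm}\label{T:main}
The function $W_\Pi$ is given by \eqref{E:prop}. It is non-zero and spans $(\sW(\Pi,\psi_{n+1})\otimes\Upsilon^\vee)^{K_{n+1}}$.
\end{thm}

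\begin{proof}
Since $\Phi_\Upsilon$ is fixed by $K_n$, the Iwasawa decomposition turns \eqref{E:Ws} at $s=0$ into \eqref{E:prop}. By Theorem \ref{T:image} and \eqref{E:equiv}, the function $W_\Pi$ lies in the stated one-dimensional space. Suppose that $W_\Pi=0$. We first show that
\begin{equation}\label{E:vanish}
\cW_{P\gamma\otimes v}=0\qquad\text{for all $P\in\cP_d[\Upsilon]$ and $v\in\pi$.}
\end{equation}
Let $P\in\cP_d[\Upsilon]$ have $K_n$-type $\sigma^\vee$, where $\sigma$ occurs in $\pi$. Each operator in the definition of $\sH$ sends $P$ into $\cP_{d-2}[\sigma^\vee]$ or into $\cP_{d-2}[\Upsilon]$. Both spaces are zero by Lemma \ref{L:degree}, so $P\gamma\in\sH$. It follows that
\[
(\cP_d[\Upsilon]\gamma\otimes\pi)^{K_n}=(\sH[\Upsilon]\otimes\pi)^{K_n}.
\]
By our assumption, every element of this space lifts to zero. Averaging over $K_n$ does not change a lift, so \eqref{E:vanish} follows.

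The space $\cP_d[\Upsilon]$ is stable under $P(x)\mapsto P(hx)$ for $h\in G_n$, and $\gamma(hx)=e^{-c\,{\rm tr}(h^*hxx^*)}$. By \eqref{E:equiv}, we may therefore replace $\gamma$ in \eqref{E:vanish} by $e^{-c\,{\rm tr}(Axx^*)}$, for any positive definite $A=A^*$. This function depends smoothly on $A$ as an element of $\sS$. Differentiating repeatedly at $A=I_n$, we find that \eqref{E:vanish} holds for all $P$ in $\cA\cdot\cP_d[\Upsilon]$. By Lemma \ref{L:generate}, it holds for all $P\in\cP[\Upsilon]$.

Since $\cP[\Upsilon]\gamma$ is dense in $\sS[\Upsilon]$, we get $\cW_{\varphi\otimes v}=0$ for all $\varphi\in\sS[\Upsilon]$ and $v\in\pi$. By Theorem \ref{T:image}, this means that $\Upsilon$ does not occur in $\Pi$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} J. Adams, \emph{The theta correspondence over $\R$}, in: Harmonic analysis, group representations, automorphic forms and invariant theory, World Scientific, 2007, 1--39.

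\bibitem{AB} J. Adams and D. Barbasch, \emph{Reductive dual pair correspondence for complex groups}, J. Funct. Anal. \textbf{132} (1995), 1--42.

\bibitem{BK} J. Bernstein and B. Kr\"otz, \emph{Smooth Fr\'echet globalizations of Harish-Chandra modules}, Israel J. Math. \textbf{199} (2014), 45--111.

\bibitem{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. I}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{10} (1977), 441--472.

\bibitem{Cas} W. Casselman, \emph{Canonical extensions of Harish-Chandra modules to representations of $G$}, Canad. J. Math. \textbf{41} (1989), 385--438.

\bibitem{CLLTZ} R. Chen, Y. Li, X. Long, C. Tang and J. Zou, \emph{Godement--Jacquet $L$-function and homological theta lifting}, arXiv:2507.07531.

\bibitem{CC} S.-Y. Chen and Y. Cheng, \emph{Whittaker functions on $\GL_n$ via theta lifting}, arXiv:2602.06315.

\bibitem{FSX} Y. Fang, B. Sun and H. Xue, \emph{Godement--Jacquet $L$-functions and full theta lifts}, Math. Z. \textbf{289} (2018), 593--604.

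\bibitem{GW} Z. Geng and K. Wu, \emph{Archimedean homological theta lifting for type II dual pairs}, arXiv:2612.50489.

\bibitem{GZ} R. Gomez and C.-B. Zhu, \emph{Local theta lifting of generalized Whittaker models associated to nilpotent orbits}, Geom. Funct. Anal. \textbf{24} (2014), 796--853.

\bibitem{GoW} R. Goodman and N. R. Wallach, \emph{Symmetry, representations, and invariants}, Grad. Texts in Math. \textbf{255}, Springer, 2009.

\bibitem{Howe} R. Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. \textbf{2} (1989), 535--552.

\bibitem{Hum} P. Humphries, \emph{Archimedean newform theory for $\GL_n$}, J. Inst. Math. Jussieu \textbf{24} (2025); arXiv:2008.12406.

\bibitem{IM} T. Ishii and T. Miyazaki, \emph{Calculus of archimedean Rankin--Selberg integrals with recurrence relations}, Represent. Theory \textbf{26} (2022); arXiv:2006.04095.

\bibitem{Jac} H. Jacquet, \emph{Archimedean Rankin--Selberg integrals}, Contemp. Math. \textbf{489} (2009), 57--172.

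\bibitem{JPSS} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Automorphic forms on $\GL(3)$. I}, Ann. of Math. \textbf{109} (1979), 169--212.

\bibitem{KV} M. Kashiwara and M. Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. \textbf{44} (1978), 1--47.

\bibitem{Kna} A. W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem{Min} A. M\'inguez, \emph{Correspondance de Howe explicite: paires duales de type II}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 717--741.

\bibitem{Moe} C. M\oe glin, \emph{Correspondance de Howe pour les paires r\'eductives duales: quelques calculs dans le cas archim\'edien}, J. Funct. Anal. \textbf{85} (1989), 1--85.

\bibitem{Vog78} D. A. Vogan, \emph{Gelfand--Kirillov dimension for Harish-Chandra modules}, Invent. Math. \textbf{48} (1978), 75--98.

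\bibitem{Vog86} D. A. Vogan, \emph{The unitary dual of $\GL(n)$ over an Archimedean field}, Invent. Math. \textbf{83} (1986), 449--505.

\bibitem{Wat} T. Watanabe, \emph{The local theta correspondence of irreducible type $2$ dual reductive pairs}, T\^ohoku Math. J. \textbf{47} (1995), 521--540.

\end{thebibliography}

\end{document}
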